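\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Zero statistics for the skew-shift]{A short proof of Kr\"uger's theorem on the zeros of para-orthogonal polynomials defined by the skew-shift}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Kr\"uger proved that para-orthogonal polynomials generated by a
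 Diophantine skew-shift on the two-torus have zeros with the local
 statistics of an irrational rotation. I derive this from a reflection
 symmetry of the Szeg\H{o} recursion and a geometric sum. The argument
 also gives the location of the zeros explicitly.

 An appendix shows that the statement about statistics holds for every
 irrational frequency.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Verblunsky coefficients
\be
 \alpha_n=\lambda\, e(\omega n^2+xn),\qquad e(t)=\mathrm{e}^{2\pi\mathrm{i}t},
\ee
where $n\in\Z$, $0<|\lambda|<1$, $x\in\R$, and $\omega$ is irrational. The
monic orthogonal polynomials are generated by $\Phi_0=1$ and
$\Phi_{n+1}(z)=z\Phi_n(z)-\ol{\alpha_n}\Phi_n^*(z)$, with
$\Phi_n^*(z)=z^n\ol{\Phi_n(1/\ol z)}$. For $\beta$ on the unit circle
$\partial\D$, the para-orthogonal polynomial
\be
 \Phi_N(z;\beta)=z\Phi_{N-1}(z)-\ol\beta\,\Phi_{N-1}^*(z)
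\ee
has $N$ simple zeros $e(\theta_0),\dots,e(\theta_{N-1})$, with
$\theta_k\in\T=\R/\Z$.

The statistics of points $t_0,\dots,t_{N-1}\in\T$ on the scale $\frac1N$
are recorded by the Laplace functional
\be
 \mathfrak L_{\ul t,N}(f)=\int_\T\exp\Big(-\sum_{k=0}^{N-1}
  f\big(N[t_k-\theta]\big)\Big)\,d\theta,
\ee
where $[t]$ is the representative of $t$ in $[-\frac12,\frac12)$. I write
$\mathfrak L^R_{2\omega,N}$ for the functional of the points
$\{2n\omega\}_{n=1}^N$, and $\|t\|=\dist(t,\Z)$. The main result of
Kr\"uger's paper \cite{kr}, Theorem~1.3 there, is the case $x=0$ of

\begin{theorem}\label{thm:main}
 Suppose that for some $c>0$ and $\tau>1$
 \be\label{eq:dioph}
  \|q\omega\|\geq c\,q^{-\tau}\qquad\text{for all integers }q\geq1.
 \ee
 Then every continuous $f:\R\to[0,\infty)$ of compact support satisfies
 \be\label{eq:main}
  \lim_{N\to\infty}\big(\mathfrak L_{\ul\theta,N}(f)
   -\mathfrak L^R_{2\omega,N}(f)\big)=0.
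 \ee
\end{theorem}

My aim is to give a short proof. It compares the zeros with the explicit
points
\be\label{eq:zk}
 z_k=-\frac{\alpha_{k-1}}{\alpha_k}=e(\vartheta_k),\qquad
 \vartheta_k=\tfrac12-x+\omega-2k\omega.
\ee

\begin{theorem}\label{thm:zeros}
 Assume \eqref{eq:dioph} and let $A>\tau$. For large $N$, the zeros can be
 labeled so that
 \be
  \|\theta_k-\vartheta_k\|\leq N^{-A}
 \ee
 for all but $O((\log N)^{\tau+1})$ of the indices $0\leq k\leq N-1$.
 This is uniform in $x$, $\beta$, and the argument of $\lambda$.
\end{theorem}

This sharpens Theorem~6.1 in \cite{kr}, which has accuracy $N^{-1-\sigma}$
and $N^{1-\sigma}$ exceptions for some $\sigma>0$, and in which the starting
point of the orbit is unspecified and may depend on $N$.

\bigskip

The plan of the proof is Kr\"uger's: find a localized test function for
most points of the orbit, and use \eqref{eq:dioph} to see that they detect
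different zeros. The difficulty is to construct the test functions. In
\cite{kr} they are cut out of an eigenvector of a CMV matrix whose eigenvalue
is not known. Controlling this eigenvector takes Green's function formulas,
positivity of the Lyapunov exponent, Furman's uniform ergodic theorem, a
Wegner estimate, recurrence bounds obtained from Weyl sums, and an iteration.

None of these is needed at $z=z_k$. There the norm of \emph{every} solution
of the Szeg\H{o} recursion is symmetric about the site $k$. One large
transfer matrix therefore gives a solution that is small on both sides of
$k$, and such a matrix is found by summing a geometric series. The only
result quoted in the proofs of Theorems~\ref{thm:main} and \ref{thm:zeros}
is the classical Szeg\H{o} quadrature formula.

Several ingredients have a history. The change of variables
\eqref{eq:gauge} is a transfer matrix version of the rotation covariance in
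Section~5 of \cite{kr}, and of the equivalence with electric quantum walks
used by Cedzich and Werner \cite{cw} for localization and by Yang \cite{yang}
for the absence of gaps. It leads to a cocycle studied by Herman
\cite{herman}, and obtaining growth from the value at the origin is his idea.
Cancellations like the one behind \eqref{eq:reflect} are a familiar
obstruction to uniform hyperbolicity, and reflections are a known way to
exclude eigenvalues \cite{js,cf}. I have not seen them used to locate zeros,
and I know of no earlier proof of Theorem~\ref{thm:main} other than
Kr\"uger's. Lemma~\ref{lem:test} is a two-sided form of the standard use of
the Christoffel--Darboux kernel as a test function, see for example
\cite{wong}.

\medskip

Section~\ref{sec:test} turns solutions into test functions,
Section~\ref{sec:reflect} proves the symmetry, and Section~\ref{sec:growth}
finds a large transfer matrix. Both theorems are deduced in
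Section~\ref{sec:stat}. Appendix~\ref{sec:irr}, on which nothing else
depends, removes the assumption \eqref{eq:dioph} from Theorem~\ref{thm:main}.

\section{Test functions from the Szeg\H{o} recursion}
\label{sec:test}

In this section, we show that a solution which is small at both ends of an
interval forces a nearby zero. Put $\rho=(1-|\lambda|^2)^{1/2}\in(0,1)$. A
\emph{solution at} $z\in\partial\D$ is a sequence $X_n=(u_n,v_n)^t\in\C^2$
with
\be\label{eq:szego}
 X_{n+1}=A_n(z)X_n,\qquad
 A_n(z)=\frac1\rho\begin{pmatrix}z&-\ol{\alpha_n}\\-\alpha_nz&1\end{pmatrix}.
\ee
The polynomials $\varphi_n=\rho^{-n}\Phi_n$ provide the solution
$(\varphi_n(z),\varphi_n^*(z))^t$, $n\geq0$.

Let $Z\subseteq\partial\D$ be the set of zeros of $\Phi_N(\cdot\,;\beta)$.
Szeg\H{o} quadrature, which holds for arbitrary Verblunsky coefficients,
says that there is a probability measure $\nu$ on $Z$ for which
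$\varphi_0,\dots,\varphi_{N-1}$ are orthonormal in $L^2(\nu)$; see \cite{jnt}
or Section~2.2 in \cite{opuc1}. As $|\varphi_n^*|=|\varphi_n|$ on
$\partial\D$, the polynomials $\varphi_0^*,\dots,\varphi_{N-1}^*$ are unit
vectors as well. We denote the variable in $L^2(\nu)$ by $w$.

\begin{lemma}\label{lem:test}
 Let $0\leq a\leq k<b\leq N-1$, and let $X$ be a solution at $z$ with
 $\|X_k\|=1$ and $\|X_a\|,\|X_b\|\leq\eps\leq\frac12$. Then the span of
 $\varphi_a,\dots,\varphi_{b-1}$ contains a unit vector $p$ with
 \be
  \dist(z,Z)\leq\|(w-z)p\|_{L^2(\nu)}\leq5\eps.
 \ee
\end{lemma}

\begin{proof}
 The first inequality holds for every unit vector. Multiplying out
 \eqref{eq:szego} gives
 \[
  \ol{v_{n+1}}\varphi_{n+1}^*(w)-\ol{u_{n+1}}\varphi_{n+1}(w)
  =\ol{v_n}\varphi_n^*(w)-\ol zw\,\ol{u_n}\varphi_n(w).
 \]
 Summing over $n$, we obtain the Christoffel--Darboux formula
 \[
  (1-\ol zw)\sum_{n=a}^{b-1}\ol{u_n}\varphi_n(w)
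  =\Big[\ol{v_n}\varphi_n^*(w)-\ol{u_n}\varphi_n(w)\Big]_{n=a}^{n=b}.
 \]
 The right side has norm at most $2\sqrt2\,\eps$, and the sum on the left has
 norm at least $|u_k|$. The same multiplication shows that $|v_n|^2-|u_n|^2$
 is independent of $n$, so $2|u_k|^2\geq1-\eps^2\geq\frac34$. Take for $p$
 the normalized sum, and note that $2\sqrt2\cdot\sqrt{8/3}<5$.
\end{proof}

\section{The reflection symmetry}
\label{sec:reflect}

We now produce such solutions at the points \eqref{eq:zk}. Let
\be
 \zeta=e(2\omega),\qquad
 D(w)=\begin{pmatrix}w&0\\0&1\end{pmatrix},\qquad
 J=\frac1\rho\begin{pmatrix}-1&-|\lambda|\\|\lambda|&1\end{pmatrix},
\ee
so that $J^2=I$ and $\det J=-1$. Our transfer matrices are $T_0(w)=I$ and
\be
 T_n(w)=JD(\zeta^{n-1}w)\cdots JD(\zeta w)\,JD(w).
\ee
We abbreviate $T_n=T_n(1)$.

\begin{proposition}\label{prop:reflect}
 Suppose that $\|T_n\|\geq2$ and $n\leq k\leq N-1-n$. Then the span of
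 $\varphi_{k-n},\dots,\varphi_{k+n-1}$ contains a unit vector $p_k$ with
 \be
  \dist(z_k,Z)\leq\|(w-z_k)p_k\|_{L^2(\nu)}\leq\frac5{\|T_n\|}.
 \ee
\end{proposition}

\begin{proof}
 Let $g_j=\alpha_j/|\lambda|\in\partial\D$. Since $g_j/g_{j-1}=-1/z_j$,
 \be\label{eq:gauge}
  D(g_j)A_j(z)D(g_{j-1})^{-1}
  =\frac1\rho\begin{pmatrix}-z/z_j&-|\lambda|\\|\lambda|z/z_j&1\end{pmatrix}
  =JD(z/z_j).
 \ee
 Moreover $z_k/z_{k+j}=\zeta^j$. Hence $X$ is a solution at $z_k$ if and only
 if the vectors $Y_j=D(g_{k+j-1})X_{k+j}$ obey $Y_{j+1}=JD(\zeta^j)Y_j$ for
 $j\in\Z$. Every such sequence satisfies
 \be\label{eq:reflect}
  Y_{-j}=D(\zeta^j)Y_j,\qquad j\geq0.
 \ee
 Indeed, this is trivial for $j=0$, and by $J^{-1}=J$ and induction
 \[
  Y_{-j-1}=D(\zeta^{j+1})JY_{-j}=D(\zeta^{j+1})JD(\zeta^j)Y_j
  =D(\zeta^{j+1})Y_{j+1}.
 \]
 It follows that $\|X_{k-n}\|=\|X_{k+n}\|=\|T_nY_0\|$. As $|\det T_n|=1$, we
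 can choose a unit vector $Y_0$ with $\|T_nY_0\|=\|T_n\|^{-1}$. Now apply
 Lemma~\ref{lem:test} with $a=k-n$ and $b=k+n$.
\end{proof}

\section{Growth of the transfer matrices}
\label{sec:growth}

What remains is to find a single small $n$ for which $\|T_n\|$ is large.

\begin{lemma}\label{lem:growth}
 Assume \eqref{eq:dioph}. There is $C=C(c,\tau)$ such that for every
 $m\geq1$ some $0\leq n\leq Cm^{\tau+1}$ satisfies
 $\|T_n\|^2\geq\frac12\rho^{-m}$.
\end{lemma}

\begin{proof}
 The lower right entry of $T_m(w)$ is a polynomial $P(w)=\sum_{r=0}^ma_rw^r$.
 The matrix $JD(0)$ is triangular, so $a_0=\rho^{-m}$. Let $a_s$ be a
 coefficient of largest modulus, and put $L=\lceil m(2m)^\tau/c\rceil$. For
 $r\neq s$, we have by \eqref{eq:dioph}
 \[
  \Big|\frac1L\sum_{j=0}^{L-1}\zeta^{j(r-s)}\Big|
  \leq\frac1{2L\|2(r-s)\omega\|}\leq\frac1{2m}.
 \]
 Therefore
 \[
  \Big|\frac1L\sum_{j=0}^{L-1}\zeta^{-js}P(\zeta^j)\Big|
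  \geq|a_s|-m\cdot\frac{|a_s|}{2m}\geq\frac12\rho^{-m},
 \]
 and $\|T_m(\zeta^j)\|\geq\frac12\rho^{-m}$ for some $0\leq j<L$. Since
 $T_m(\zeta^j)=T_{j+m}T_j^{-1}$ and $\|T_j^{-1}\|=\|T_j\|$, we have
 \be\label{eq:cocycle}
  \|T_m(\zeta^j)\|\leq\|T_{j+m}\|\,\|T_j\|.
 \ee
 So one of $n=j$ and $n=j+m$ works.
\end{proof}

\section{Zero statistics and the proof of Theorem~\ref{thm:main}}
\label{sec:stat}

We first locate the zeros and then pass to the Laplace functional.

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
 Apply Lemma~\ref{lem:growth} with the least $m$ such that
 $\rho^{-m}\geq50N^{2A}$. This yields $n=O((\log N)^{\tau+1})$ with
 $\|T_n\|\geq5N^A$. By Proposition~\ref{prop:reflect}, for each
 $n\leq k\leq N-1-n$ there is a zero $e(\theta_k)$ with
 \[
  \|\theta_k-\vartheta_k\|\leq|e(\theta_k)-z_k|\leq N^{-A}.
 \]
 For large $N$ these zeros are distinct, because
 $\|\vartheta_k-\vartheta_\ell\|\geq c(2N)^{-\tau}>2N^{-A}$ when
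 $0<|k-\ell|<N$. Label the remaining $2n$ zeros arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 The points $\vartheta_0,\dots,\vartheta_{N-1}$ form a translate of
 $\{2n\omega\}_{n=1}^N$, so their Laplace functional is
 $\mathfrak L^R_{2\omega,N}$. Let
 \[
  \kappa(h)=\sup_{|t|\leq h}\|f(\cdot+t)-f\|_{L^1(\R)}.
 \]
 Then $\kappa\leq2\|f\|_{L^1}$, and $\kappa(h)\to0$ as $h\to0$. Once
 $\supp f\subseteq(-\frac N2,\frac N2)$, we have
 $f(N[t])=\sum_{\ell\in\Z}f(N(t+\ell))$. Since
 $|\mathrm e^{-a}-\mathrm e^{-b}|\leq|a-b|$ for $a,b\geq0$, it follows that
 \begin{align}
  \big|\mathfrak L_{\ul\theta,N}(f)-\mathfrak L^R_{2\omega,N}(f)\big|
  &\leq\sum_{k=0}^{N-1}\int_\T\big|f(N[\theta_k-\theta])
    -f(N[\vartheta_k-\theta])\big|\,d\theta\nonumber\\
  &\leq\frac1N\sum_{k=0}^{N-1}\kappa\big(N\|\theta_k-\vartheta_k\|\big).
  \label{eq:laplace}
 \end{align}
 By Theorem~\ref{thm:zeros} with $A=\tau+1$, this is at most
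 $\kappa(N^{-\tau})+O(N^{-1}(\log N)^{\tau+1})$, which tends to $0$.
\end{proof}

\appendix

\section{Arbitrary irrational frequencies}
\label{sec:irr}

Proposition~\ref{prop:reflect} and \eqref{eq:laplace} do not use
\eqref{eq:dioph}. In this appendix, we exploit this to prove

\begin{theorem}\label{thm:irr}
 The conclusion \eqref{eq:main} holds for every irrational $\omega$.
\end{theorem}

Remark~1.4 in \cite{kr} sketches an argument that \eqref{eq:main} fails for
Liouville frequencies, because periodic coefficients have zeros with spacing
of order $\frac1N$. However, the implied constant depends on the period. In
the second case of the proof below, we will see that both functionals are
close to $1$ in this regime.

\begin{lemma}\label{lem:match}
 Fix $\lambda$, an irrational $\omega$, and $b>0$. Suppose that $L$ is large
 enough and that $\|2j\omega\|\geq b/L$ for $1\leq j\leq2L$. Then for every
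 $N>2L$ the zeros can be labeled so that
 $\|\theta_k-\vartheta_k\|\leq L^{-2}$ for all but at most $2L+N/L$ indices.
\end{lemma}

\begin{proof}
 We first replace Lemma~\ref{lem:growth}. By the Furstenberg--Kesten theorem
 \cite{fk}, $\frac1m\log\|T_m(e(t))\|$ converges for almost every $t$ to
 $\gamma=\lim_m\frac1m\int_\T\log\|T_m(e(s))\|\,ds$. Subharmonicity of
 $\log|P|$, with $P$ as in Section~\ref{sec:growth}, gives
 $\gamma\geq\log\frac1\rho$. Hence the measure of
 \[
  E_m=\{t\in\T:\ \|T_m(e(t))\|_{\mathrm{HS}}^2<2\rho^{-m}\}
 \]
 tends to $0$, where $\mathrm{HS}$ denotes the Hilbert--Schmidt norm. As a
 sublevel set of a trigonometric polynomial of degree at most $m$, the set
 $E_m$ consists of at most $m$ arcs. Take $m=\lfloor L/3\rfloor$. The $2m+1$
 points $2j\omega$, $0\leq j\leq2m$, are $b/L$-separated, so at most
 $m+L|E_m|/b\leq2m$ of them lie in $E_m$. By \eqref{eq:cocycle}, some
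 $n\leq L$ has $\|T_n\|\geq\rho^{-m/4}$.

 Proposition~\ref{prop:reflect} now supplies unit vectors $p_k$,
 $L\leq k<N-L$, with $\|(w-z_k)p_k\|\leq\eta=5\rho^{m/4}$. Note that $\eta$
 is exponentially small in $L$. If $|k-\ell|\geq2L$, then $p_k\perp p_\ell$.
 If $0<|k-\ell|<2L$, then unitarity of multiplication by $w$ gives
 \[
  |\langle p_k,p_\ell\rangle|\leq\frac{2\eta}{|z_k-z_\ell|}
  \leq\frac{2\eta L}b.
 \]
 So the Gram matrix differs from $I$ by at most $8\eta L^2/b\leq\frac12$ in
 norm, and the map $Sy=\sum_ky_kp_k$ satisfies $\|Sy\|^2\geq\frac12\|y\|^2$.

 Let $\tilde p_k$ equal $p_k$ where $|w-z_k|\leq L^{-2}$ and $0$ elsewhere,
 and put $\tilde Sy=\sum_ky_k\tilde p_k$. Then
 $\|p_k-\tilde p_k\|\leq\eta L^2$. Applying $S-\tilde S$ to an orthonormal
 basis of $\ker\tilde S$, we find
 \[
  \dim\ker\tilde S\leq2\|S-\tilde S\|_{\mathrm{HS}}^2
  \leq2N\eta^2L^4\leq N/L.
 \]
 Thus the matrix $(\tilde p_k(w))_{k,\,w\in Z}$ has a nonzero minor of size
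 at least $N-2L-N/L$. A nonzero term in the expansion of this determinant
 assigns to that many indices $k$ distinct zeros $w$ with
 $|w-z_k|\leq L^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
 Fix $0<\eps<\frac12$, put $b=\eps^2/2$, and let $\supp f\subseteq[-R,R]$.
 Let $K=\lfloor\eps N\rfloor$, and choose $1\leq q\leq2K$ to minimize
 $d=\|2q\omega\|$. As $N\to\infty$, we have $d\to0$ and hence $q\to\infty$.

 Suppose first that $d\geq\eps/N$. For large $N$, Lemma~\ref{lem:match}
 applies with $L=K$. By \eqref{eq:laplace}, the two functionals differ by at
 most
 \[
  \kappa(N/K^2)+2\|f\|_{L^1}(2\eps+1/K)=4\eps\|f\|_{L^1}+o(1).
 \]

 Suppose next that $d<\eps/N$. We have $|2\omega-\frac rq|=\frac dq$ for an
 integer $r$, which is coprime to $q$ by the minimality of $d$. Since
 $qd<\frac12$, we get $\|2j\omega\|\geq\frac1q-d\geq\frac1{2q}$ for
 $1\leq j<q$. So Lemma~\ref{lem:match} applies with
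 $L=\lfloor(q-1)/2\rfloor$. Each $\vartheta_k$, $0\leq k<N$, is within
 $\eps/q$ of the $q$-point set $\vartheta_0+\frac1q\Z\subseteq\T$. All but at
 most $2L+N/L$ of the $\theta_k$ are therefore within $\eps/q+L^{-2}$ of it.
 Consequently, the integrands of $\mathfrak L_{\ul\theta,N}(f)$ and
 $\mathfrak L_{\ul\vartheta,N}(f)$, which take values in $[0,1]$, both equal
 $1$ outside a set of measure at most
 \[
  2q\Big(\frac\eps q+\frac1{L^2}+\frac RN\Big)
  +\frac{2R}N\Big(2L+\frac NL\Big)\leq(2+8R)\eps+o(1).
 \]
 Letting $N\to\infty$ and then $\eps\to0$ finishes the proof.
\end{proof}

\end{document}
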